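\documentclass{amsart}

\usepackage{amssymb,amsmath,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ic}{\mathrm{ic}}

\begin{document}

\title[Large deviations for random diffeomorphisms]{Large deviations and a fluctuation theorem for random diffeomorphisms without uniform hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
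We prove a quenched local large deviation principle for independent random diffeomorphisms which mix in the mean square but need not preserve any cone field. For reversible, weakly dissipative systems, we deduce the Gallavotti--Cohen relation for almost every realization of the noise. The transfer operators of such systems may have no spectral gap on any Banach space of distributions. We obtain a gap, and a Lyapunov spectrum, on a measurable field of Hilbert spaces.
\end{abstract}

\maketitle

\section*{Introduction}

A sequence of independent, identically distributed diffeomorphisms $f_\omega,f_{\theta\omega},\dots$ of a closed manifold $M$ generates the compositions
\[
 f^n_\omega=f_{\theta^{n-1}\omega}\circ\cdots\circ f_\omega .
\]
Stochastic flows, random walks on groups of diffeomorphisms and many models of fluid mixing have this form. An experiment with such a system sees one realization of the noise and many initial points. One therefore looks for \emph{quenched} results, which describe, for almost every fixed $\omega$, the distribution in $x$ of the sums
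\[
 S_n(\omega,x)=\sum_{j=0}^{n-1}\phi_{\theta^j\omega}(f^j_\omega x).
\]
This article is about the large deviations of $S_n/n$. For $\phi=\log|\det Df|$, they are the subject of the fluctuation theorem of Gallavotti and Cohen \cite{GC95}, whose proof assumes uniform hyperbolicity (the \emph{chaotic hypothesis}). After averaging over $\omega$ one deals with a Markov process, as in \cite{LS99}, but for fixed $\omega$ such averages give only upper bounds.

The standard route to quenched large deviations passes through the transfer operators $U_\omega=(f_\omega)_*$ and their weighted versions. One looks for a Banach space on which this cocycle has a spectral gap, in the sense of the Multiplicative Ergodic Theorem (MET). This has been achieved for expanding maps, also when the expansion is not uniform \cite{Kif08,DFGV18,DS23,Haf23}, and for maps close to a fixed Anosov diffeomorphism \cite{DFGV20}. A fluctuation theorem for randomly perturbed hyperbolic systems is proved in \cite{BGG08}. Typical chaotic random diffeomorphisms belong to none of these classes, since they have contracting directions and no invariant cones. For them, almost sure exponential mixing and central limit theorems are known in the volume preserving case \cite{DKK04,BBP22,BCG23,DD24,DD25}. To our knowledge, the quenched large deviation principle has remained open, and so has the quenched fluctuation theorem.

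The usual constructions of anisotropic spaces \cite{GL06} need invariant cones. The difficulty is not confined to these constructions, as we show first. For a bounded operator $T$, let $\|T\|_{\ic}$ be the infimum of those $r$ for which the image of the unit ball can be covered by finitely many balls of radius $r$.

\begin{definition}
Let $\mathcal B$ be an infinite dimensional Banach space of distributions on $M$. For a diffeomorphism $g$, put $c(g)=\|g_*\|_{\ic}$ if $g_*$ is bounded on $\mathcal B$, and $c(g)=\infty$ otherwise. We say that $\mathcal B$ \emph{carries a spectral gap} if $c$ is measurable and $c(f^n_\omega)\to0$ almost surely.
\end{definition}

This is the least that the spectral method requires of $\mathcal B$.

\begin{theorem}\label{thm:nogo}
If $f_\omega^{-1}$ has the same law as $f_\omega$, then no space carries a spectral gap.
\end{theorem}

\begin{proof}
The function $\|\cdot\|_{\ic}$ is submultiplicative and $\|\mathrm{Id}\|_{\ic}=1$. Hence $c(g)<1$ and $c(g^{-1})<1$ cannot both hold. Since $f^n_\omega$ and its inverse have the same law, $\P(c(f^n_\omega)\ge1)\ge1/2$ for every $n$.
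\end{proof}

Ghani Varzaneh, Riedel and Scheutzow \cite{GVRS22} met an obstruction of the same kind for stochastic delay equations. They overcame it by letting the state space depend on the noise and working with cocycles on \emph{measurable fields of Banach spaces}. We carry this idea over to transfer operators. Their fibres are spaces of controlled paths. Ours consist of the distributions which, apart from finitely many modes, are contracted by the maps yet to come. The formula for the norm resembles the Lyapunov norms of Pesin theory, used for transfer operators in \cite{DS23}, but we do not require it to be equivalent to a fixed norm. Its finiteness comes from mean-square estimates in a negative Sobolev space, of the type found by Bedrossian, Flynn and Punshon-Smith \cite{BFP24} and by DeWitt and Dolgopyat \cite{DD25}. In informal terms, Theorems \ref{thm:RPF}, \ref{thm:LDP} and \ref{thm:GC} say the following.

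\begin{theorem}
Suppose that the random diffeomorphisms mix in the mean square in $H^{-s}(M)$ for some $0<s<1$. Then their transfer operators, with weights close to $1$, have a spectral gap on a measurable field of Hilbert spaces. The quenched pressure of a Lipschitz observable exists and is $C^\infty$ near $0$, and $S_n/n$ satisfies a local large deviation principle for almost every $\omega$. Small reversible perturbations of a volume preserving system of this kind satisfy the Gallavotti--Cohen relation for almost every $\omega$.
\end{theorem}

The hypothesis holds in every dimension for smooth volume preserving systems which are coexpanding on average and weakly mixing. The noise may take only finitely many values. As in \cite{DFGV18,DFGV20}, the word \emph{local} means that the principle is obtained on an interval around the mean.

Section \ref{sec:meansquare} collects the mean-square estimates, and Section \ref{sec:field} constructs the fibres. In Section \ref{sec:spectrum} we obtain the Lyapunov spectrum and the spectral gap. The main results are stated and proved in Section \ref{sec:LDP}. Section \ref{sec:example} treats an explicit dissipative system to which both Theorem \ref{thm:nogo} and the fluctuation theorem apply.

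\subsection*{Preliminaries and notation}

\begin{itemize}
\item $M$ is a closed connected Riemannian manifold of dimension $d$ with normalized volume $m$. We identify a function $u$ with the measure $u\,dm$. For a $C^1$ diffeomorphism $g$, let $L(g)=\max\{\Lip(g),\Lip(g^{-1})\}$. For a function $w$, let $\|w\|_{\Lip}=\|w\|_\infty+\Lip(w)$. Scalars are real.

\item For $0<s<1$, the space $H^s(M)$ carries the norm
\[
 \|\psi\|_{H^s}^2=\int\psi^2\,dm+\iint\frac{(\psi(x)-\psi(y))^2}{\operatorname{dist}(x,y)^{d+2s}}\,dm(x)\,dm(y).
\]
Its dual is $X=H^{-s}(M)$, with norm $\|\cdot\|$. The mass $\ell(u)=\langle u,1\rangle$ is a functional of norm one, and $X_0=\ker\ell$. A change of variables, respectively the product rule for differences, gives
\begin{equation}\label{eq:basic}
 \|g_*u\|\le L(g)^{3d}\|u\|,\qquad \|wu\|\le C\|w\|_{\Lip}\|u\| .
\end{equation}
We also use the equivalent norm $\|u\|_*=\|(1-\Delta)^{-s/2}u\|_{L^2}$ and an orthonormal basis $\psi_0=1,\psi_1,\dots$ of $L^2$ formed by eigenfunctions of $\Delta$.

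\item $\Omega=\Omega_0^{\Z}$, where $\Omega_0$ is a Polish probability space, carries the product measure $\P$ and the shift $\theta$. A \emph{random diffeomorphism} $f_\omega\in\Diff^1(M)$ and a \emph{random function} $w_\omega$ depend measurably on the coordinate $\omega_0$ only. We always assume that $L(f_\omega)$ has moments of all orders. A random variable is \emph{known at time $n$} if it is measurable with respect to $\mathcal F_n=\sigma(\omega_j:j<n)$.

\item Given a random Lipschitz function $w$, we put $A_\omega u=(f_\omega)_*(w_\omega u)$ and assume $\E\|A_\omega\|^2<\infty$. The case $w=1$ is $U_\omega$. With $A^n_\omega=A_{\theta^{n-1}\omega}\cdots A_\omega$ and $w^{(n)}_\omega=\prod_{j<n}w_{\theta^j\omega}\circ f^j_\omega$, we have $A^n_\omega u=(f^n_\omega)_*(w^{(n)}_\omega u)$. If $P$ is a projection and $B_\omega=A_\omega(1-P)$, sorting the terms of $A^n$ by the first or the last occurrence of $P$ gives
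\begin{align}
 A^n_\omega&=B^n_\omega+\sum_{j<n}A^{n-j}_{\theta^j\omega}PB^j_\omega,\label{eq:first}\\
 A^n_\omega&=B^n_\omega+\sum_{j<n}B^{n-1-j}_{\theta^{j+1}\omega}A_{\theta^j\omega}PA^j_\omega.\label{eq:last}
\end{align}

\item Following \cite{GVRS22}, a family $\{E_\omega\}$ of Banach spaces is a \emph{measurable field} if there is a linear space of sections with measurable norms, countably many of which are dense in every fibre.
\end{itemize}

The MET on fields in \cite{GVRS22,GVR23} is stated for compact cocycles. Our cocycles are only quasi-compact, but the fibres embed isometrically in one Hilbert space. We can therefore use the following form of the theorem of Gonz\'alez-Tokman and Quas.

\begin{theorem}[\cite{GTQ14}]\label{thm:GTQ}
Let $\mathcal L_\omega$, $\omega\in\Omega$, be a strongly measurable family of bounded operators on a separable Banach space $\mathbb X$, with $\log^+\|\mathcal L_\omega\|\in L^1$. Let $\tau>\lim\frac1n\log\|\mathcal L^n_\omega\|_{\ic}$. There are $k\ge0$, numbers $\mu_1>\dots>\mu_k>\tau$, integers $m_i\ge1$ and, for almost every $\omega$, a splitting into closed subspaces
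\[
 \mathbb X=H^1_\omega\oplus\dots\oplus H^k_\omega\oplus F_\omega
\]
with $\dim H^i_\omega=m_i$, $\mathcal L_\omega H^i_\omega=H^i_{\theta\omega}$ and $\mathcal L_\omega F_\omega\subset F_{\theta\omega}$. The sequence $\frac1n\log\|\mathcal L^n_\omega y\|$ tends to $\mu_i$ for $y\in H^i_\omega\setminus\{0\}$ and has upper limit at most $\tau$ for $y\in F_\omega$.
\end{theorem}

\section{Mean-square estimates for transfer operators}\label{sec:meansquare}

All estimates in this section concern the image of a fixed vector. The supremum over vectors stays outside the expectation, so there is no conflict with Theorem \ref{thm:nogo}.

\subsection{High frequencies}

\begin{definition}
A number $\rho>0$ is \emph{admissible} for $A$ if there are an equivalent Hilbert norm $\|\cdot\|_\circ$ on $X$, an integer $N\geq1$ and a closed subspace $Y$ of finite codimension such that
\begin{equation}\label{eq:adm}
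 \E\|A^N_\omega u\|_\circ^2\le\rho^{2N}\|u\|_\circ^2,\qquad u\in Y.
\end{equation}
\end{definition}

For smooth $f$ and $w$, admissible numbers can be read off from the derivative. Put
\[
 q_N=\sup_{x\in M,\ |\xi|=1}\E\Big[w^{(N)}_\omega(x)^2\,|\det D_xf^N_\omega|^{-1}\,|(D_xf^N_\omega)^{-T}\xi|^{-2s}\Big],\qquad \chi=\inf_N\frac{\log q_N}{2N},
\]
where $\xi\in T^*_xM$. The next lemma and Proposition \ref{prop:criterion} are variants of results in \cite{BFP24,DD25}. We include short proofs.

\begin{lemma}\label{lem:symbol}
Let $f$ and $w$ be smooth and $\rho^{2N}>q_N$. For some $k$, \eqref{eq:adm} holds with the norm $\|\cdot\|_*$ on the closed span $Y_k$ of $\{\psi_l:l>k\}$. In particular, every $\rho>e^\chi$ is admissible.
\end{lemma}

\begin{proof}
Otherwise there are $u_k\in Y_k$ with $\|u_k\|_*=1$ and $\E\|A^N_\omega u_k\|_*^2>\rho^{2N}$. The unit vectors $v_k=(1-\Delta)^{-s/2}u_k$ tend to zero weakly in $L^2$. Along a subsequence they have a microlocal defect measure \cite{Ger91}. This is a probability measure $\kappa$ on the unit cotangent bundle such that $\langle Tv_k,v_k\rangle\to\int\sigma_T\,d\kappa$ for every classical pseudodifferential operator $T$ of order zero with principal symbol $\sigma_T$. Now $\|A^N_\omega u_k\|_*^2=\langle T_\omega v_k,v_k\rangle$, where
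\[
 T_\omega=(1-\Delta)^{s/2}\,w^{(N)}_\omega\,(f^N_\omega)^*(1-\Delta)^{-s}(f^N_\omega)_*\,w^{(N)}_\omega\,(1-\Delta)^{s/2}.
\]
By the change of variables formula \cite[Section 18.1]{Hor85}, $T_\omega$ is such an operator, and its principal symbol is the expression in brackets in the definition of $q_N$. Since $\E\|A^N_\omega\|^2<\infty$, dominated convergence gives $\lim\E\|A^N_\omega u_k\|_*^2\le q_N$, a contradiction.
\end{proof}

\subsection{Mixing in the mean square}

We say that $f$ \emph{mixes in the mean square} if, for some $s\in(0,1)$, $N\ge1$ and $\eta<1$,
\begin{equation}\tag{M}\label{M}
 \E\|U^N_\omega u\|^2\le\eta^2\|u\|^2,\qquad u\in X_0 .
\end{equation}
The space $X_0$ is invariant, so \eqref{M} can be iterated. It therefore does not depend on the choice of an equivalent norm. Criteria covering stochastic flows are given in \cite{BFP24}.

\begin{proposition}\label{prop:criterion}
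Let $f$ be smooth and volume preserving. Suppose that
\begin{itemize}
\item[(i)] $f$ is coexpanding on average: $\inf_{x,|\xi|=1}\E\log|(D_xf^N_\omega)^{-T}\xi|>0$ for some $N$;
\item[(ii)] $f$ is weakly mixing: $\int u\,(\psi\circ f^n_\omega)\,dm\to0$ in probability for all smooth $u,\psi$ with $\int u\,dm=0$.
\end{itemize}
Then \eqref{M} holds for all sufficiently small $s$.
\end{proposition}

\begin{proof}
Replacing $f$ by $f^N$, we may take $N=1$. Apply the inequality $e^{-y}\le1-y+y^2e^{|y|}$ to $y=2s\log|(D_xf)^{-T}\xi|$. By (i) and the moment assumption, $q_1<1$ for $w=1$ and small $s$. Choose $\rho<1$ and $k\geq1$ as in Lemma \ref{lem:symbol}. On $X_0$, let $P$ be the $\|\cdot\|_*$-orthogonal projection onto the span of $\psi_1,\dots,\psi_k$. By \eqref{eq:first} and independence,
\[
 \big(\E\|U^n_\omega u\|_*^2\big)^{1/2}\le\Big(\rho^n+\sum_{j<n}\rho^j\delta_{n-j}\Big)\|u\|_*,\qquad
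 \delta_n^2=\sum_{l=1}^k\frac{\E\|U^n_\omega\psi_l\|_*^2}{\|\psi_l\|_*^2},
\]
for $u\in X_0$. The functions $U^n_\omega\psi_l$ have norm one in $L^2$, which embeds compactly in $X$. By (ii), each of their coefficients in the basis $(\psi_i)$ tends to zero in probability. Hence $\delta_n\to0$, and the factor in parentheses tends to zero.
\end{proof}

For weighted operators we need a condition which survives perturbation. We say that $A$ satisfies \eqref{G} with constants $N,a,b,C_0$ if $w\ge1$, $\E\|A_\omega\|^2\le C_0$, $a>0$, $b\ge1$, $ab<1$ and
\begin{equation}\tag{G}\label{G}
 \E\|A^N_\omega u\|^2\le a^2\|u\|^2\quad(u\in X_0),\qquad \E\|A^N_\omega u\|^2\le b^2\|u\|^2\quad(u\in X).
\end{equation}

\begin{lemma}\label{lem:stable}
Assume \eqref{M}. In each of the following cases, $A=\tilde f_*w$ with $w\ge1$ satisfies \eqref{G}, with constants depending only on the law of $f$:
\begin{itemize}
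\item[(i)] $\tilde f=f$, and $\E\big[L(f)^{6d}\|w-1\|_{\Lip}^2\big]$ is small enough;
\item[(ii)] $f$ takes values in a compact subset of $\Diff^1(M)$, and the essential suprema of $\operatorname{dist}_{C^1}(\tilde f,f)$ and $\|w-1\|_{\Lip}$ are small enough.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{M}, $\E\|U^n_\omega u\|^2$ decays exponentially, uniformly on the unit ball of $X_0$. The identity $U^{n+1}_\omega m-U^n_{\theta\omega}m=U^n_{\theta\omega}(U_\omega m-m)$ then shows that $\sup_n\E\|U^n_\omega m\|^2<\infty$. Thus the second inequality in \eqref{G} holds for $U$ with $b$ independent of $N$. Fix $N$ so large that the first holds with $ab<1/2$.

In case (ii), $\tilde f^N_\omega=g_\omega\circ f^N_\omega$ with $L(g_\omega)$ uniformly close to $1$. By \eqref{eq:basic}, passing from $U$ to $\tilde U=\tilde f_*$ multiplies $a$ and $b$ by a factor close to $1$. In both cases $\E\|A_\omega-\tilde U_\omega\|^2$ is small by \eqref{eq:basic}. A telescoping sum and independence show that $\E\|A^N_\omega-\tilde U^N_\omega\|^2$ is small as well, so the product $ab$ stays below $1$.
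\end{proof}

As in the theory of random matrix products \cite{BL85}, loss of memory will follow from contraction of areas. Let $\|u\wedge v\|$ denote the area of the parallelogram spanned by $u,v\in X$. Writing $u$ and $v$ in an orthonormal basis of their span, one finds
\begin{equation}\label{eq:wedge}
 \|\ell(v)u-\ell(u)v\|\le\|u\wedge v\|.
\end{equation}

\begin{lemma}\label{lem:area}
Assume \eqref{G} and put $\gamma=(ab)^{1/N}<1$. There is $C$, depending only on the constants in \eqref{G}, such that
\[
 \E\|A^n_\omega u\wedge A^n_\omega v\|\le C\gamma^n\|u\wedge v\|,\qquad u,v\in X,\ n\geq0 .
\]
\end{lemma}

\begin{proof}
Every plane in $X$ has an orthonormal basis $u',v'$ with $u'\in X_0$. By the Cauchy--Schwarz inequality, $\E\|A^Nu'\wedge A^Nv'\|\le\E[\|A^Nu'\|\,\|A^Nv'\|]\le ab$. Hence $N$ steps multiply the expected area of any parallelogram by at most $ab$, and one step multiplies it by at most $C_0$. Iterate, using independence.
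\end{proof}

\section{A field of Hilbert spaces for the transfer cocycle}\label{sec:field}

We now turn a mean-square bound into a bound on operator norms. Fix an admissible $\rho$, with data $\|\cdot\|_\circ$, $N$, $Y$ as in \eqref{eq:adm}, and fix $r>\rho$. The formula
\[
 |u|^2=\sum_{j<N}\rho^{-2j}\,\E\|A^j_\omega u\|_\circ^2
\]
defines an equivalent Hilbert norm on $X$. Shifting the index and using \eqref{eq:adm}, we get $\E|A_\omega u|^2\le\rho^2|u|^2$ for $u\in Y$. Let $P$ be the finite rank projection with kernel $Y$ which is orthogonal for $|\cdot|$, and let $B_\omega=A_\omega(1-P)$. Then
\begin{equation}\label{eq:B}
 \E|B_\omega u|^2\le\rho^2|u|^2,\qquad u\in X.
\end{equation}

\begin{definition}
For $u\in X$, let
\[
 \|u\|_\omega^2=\sum_{j\ge0}r^{-2j}|B^j_\omega u|^2\in[0,\infty].
\]
We denote by $E_\omega$ the closure, in this norm, of the set of smooth functions for which it is finite.
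\end{definition}

The map $\iota_\omega u=(r^{-j}B^j_\omega u)_{j\geq0}$ identifies $\{u:\|u\|_\omega<\infty\}$ with the closed subspace of $\ell^2(\N_0;X)$ defined by the equations $ry_{j+1}=B_{\theta^j\omega}y_j$. So $E_\omega$ is a Hilbert space, continuously embedded in $X$.

\begin{proposition}\label{prop:field}
After removing a $\theta$-invariant null set from $\Omega$, the following hold.
\begin{itemize}
\item[(i)] $C^\infty(M)\subset E_\omega$, and the span of the $\psi_l$ is dense in $E_\omega$. The family $\{E_\omega\}$ is a measurable field.
\item[(ii)] If a random element $u$ of $X$ is known at time $n$, then $u\in E_{\theta^n\omega}$ almost surely and
\begin{equation}\label{eq:cond}
 \E\big[\|u\|_{\theta^n\omega}^2\,\big|\,\mathcal F_n\big]\le C|u|^2 .
\end{equation}
If $u_n$ is known at time $n$ for each $n$, then almost surely $\|u_n\|_{\theta^n\omega}\le n|u_n|$ for all large $n$.
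\item[(iii)] $B_\omega$ and $A_\omega P$ map $E_\omega$ into $E_{\theta\omega}$. There is $K\in L^2(\Omega)$ such that
\[
 \|B_\omega u\|_{\theta\omega}\le r\|u\|_\omega,\qquad \|A_\omega Pu\|_{\theta\omega}\le K(\omega)|u|,\qquad u\in E_\omega .
\]
\end{itemize}
\end{proposition}

\begin{proof}
Independence and \eqref{eq:B} give \eqref{eq:cond} with $C=\sum_j(\rho/r)^{2j}$. The last assertion in (ii) follows by Chebyshev's inequality and the Borel--Cantelli lemma.

Let $t>d/2$, and let $x_l$ be $\psi_l$ normalized in $H^t(M)$. By Weyl's law, $\sum_l|x_l|^2<\infty$. Hence $\sum_l\|x_l\|_\omega^2<\infty$ almost surely, and then $\|u\|_\omega\le C(\omega)\|u\|_{H^t}$ for all $u\in H^t(M)$. This proves (i), with the finite linear combinations of the $\psi_l$ as sections.

If $u$ is known at time $n$, so are the partial sums $u_k$ of its expansion in the $\psi_l$. By \eqref{eq:cond}, $\|u-u_k\|_{\theta^n\omega}\to0$ in probability, and hence almost surely along a subsequence. This completes (ii).

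For (iii), note that $\|B_\omega u\|_{\theta\omega}^2=r^2(\|u\|_\omega^2-|u|^2)$. The vectors $B_\omega\psi_l$ are known at time $1$ and so lie in $E_{\theta\omega}$ almost surely. By density, $B_\omega E_\omega\subset E_{\theta\omega}$. Finally, let $(e_i)$ be a $|\cdot|$-orthonormal basis of the range of $P$. By (ii), $A_\omega e_i\in E_{\theta\omega}$ almost surely, and $K^2=\sum_i\|A_\omega e_i\|_{\theta\omega}^2$ is integrable.
\end{proof}

On the fibres, $A_\omega$ is thus the sum of an operator of norm at most $r$ and an operator of finite rank.

\section{The Lyapunov spectrum and a spectral gap}\label{sec:spectrum}

\subsection{The Lyapunov spectrum}

The first result needs no mixing assumption and no smallness of the weight. For smooth systems it applies to every $\tau>\chi$. The exponents $\mu_i$ are the quenched counterparts of the Ruelle resonances.

\begin{theorem}\label{thm:spectrum}
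Let $\rho$ be admissible and $\log\rho<\log r<\tau$. There are finitely many numbers $\mu_1>\dots>\mu_k>\tau$, possibly none, and almost surely a splitting
\[
 E_\omega=H^1_\omega\oplus\dots\oplus H^k_\omega\oplus F_\omega
\]
with the properties listed in Theorem \ref{thm:GTQ}, for the cocycle $A_\omega\colon E_\omega\to E_{\theta\omega}$. Moreover:
\begin{itemize}
\item[(i)] For $\tau'\ge\tau$, the smooth functions $u$ with $\limsup\frac1n\log\|A^n_\omega u\|\le\tau'$ form a subspace of $C^\infty(M)$ of codimension $\sum_{\mu_i>\tau'}m_i$. So the $\mu_i$ and $m_i$ do not depend on the construction of the fibres.
\item[(ii)] Let $u\in X$ be known at time $0$. Almost surely, $\frac1n\log\|A^n_\omega u\|$ either converges to one of the $\mu_i$ or has upper limit at most $\tau$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Pi_\omega$ be the orthogonal projection of $\ell^2(\N_0;X)$ onto $\iota_\omega E_\omega$. The Gram--Schmidt procedure applied to $(\iota_\omega\psi_l)_l$ shows that it is strongly measurable. Hence so is $\mathcal L_\omega=\iota_{\theta\omega}A_\omega\iota_\omega^{-1}\Pi_\omega$. By Proposition \ref{prop:field}(iii), $\|\mathcal L_\omega\|\le r+K(\omega)$ and $\|\mathcal L^n_\omega\|_{\ic}\le r^n$, so Theorem \ref{thm:GTQ} applies. The spaces $H^i_{\theta\omega}=\mathcal L_\omega H^i_\omega$ lie in $\iota_{\theta\omega}E_{\theta\omega}$. Intersecting the slow space with the fibre gives the splitting.

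By \eqref{eq:last}, every $u\in E_\omega$ satisfies
\[
 |A^n_\omega u|\le\|A^n_\omega u\|_{\theta^n\omega}\le r^n\|u\|_\omega+\sum_{j<n}r^{n-1-j}K(\theta^j\omega)\,|A^j_\omega u|,
\]
and $K(\theta^j\omega)=O(j)$ almost surely. So the upper growth rates in the two norms agree whenever one of them exceeds $\log r$. The vectors with rate at most $\tau'$ form a closed subspace of $E_\omega$ of the stated codimension. As $C^\infty(M)$ is dense, (i) follows. For (ii), apply Proposition \ref{prop:field}(ii) to $u_n=A^n_\omega u$.
\end{proof}

\subsection{The spectral gap}

In the rest of this section we assume \eqref{G}. We build the fibres with $\|\cdot\|_\circ=\|\cdot\|$, $Y=X_0$ and $\rho=a^{1/N}<r<1$. Then $Pu=\ell(u)e$ for a fixed $e\in X$. Since $w\ge1$,
\begin{equation}\label{eq:mass}
 \ell(A^n_\omega u)=\int w^{(n)}_\omega\,du\ge1\qquad\text{for every probability measure }u\in X.
\end{equation}
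Consider the probability measures
\[
 u_k(\omega)=\frac{A^k_{\theta^{-k}\omega}m}{\ell(A^k_{\theta^{-k}\omega}m)} .
\]

\begin{theorem}\label{thm:RPF}
Assume \eqref{G}.
\begin{itemize}
\item[(i)] The $u_k$ converge in $X$, almost surely, to a probability measure $h_\omega$ known at time $0$. We have $\E\|u_k-h\|\le C\gamma^k$, where $C$ and $\gamma<1$ depend only on the constants in \eqref{G}. Moreover,
\[
 A_\omega h_\omega=\lambda_\omega h_{\theta\omega},\qquad \lambda_\omega=\int w_\omega\,dh_\omega\ge1,\qquad \log\lambda\in L^1(\Omega).
\]
\item[(ii)] Put $\lambda^{(n)}_\omega=\lambda_\omega\cdots\lambda_{\theta^{n-1}\omega}$. There are $c>0$ and, for almost every $\omega$, a functional $\nu_\omega\in E_\omega^*$ and a constant $C(\omega)$ such that
\begin{equation}\label{eq:gap}
 \big\|A^n_\omega u-\lambda^{(n)}_\omega\nu_\omega(u)\,h_{\theta^n\omega}\big\|_{\theta^n\omega}\le C(\omega)e^{-cn}\|u\|_\omega,\qquad u\in E_\omega,\ n\ge0 .
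\end{equation}
\item[(iii)] For almost every $\omega$ and every probability measure $u\in E_\omega$,
\[
 \lim_{n\to\infty}\frac1{\lambda^{(n)}_\omega}\int w^{(n)}_\omega\,du=\nu_\omega(u)>0 .
\]
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:wedge} and \eqref{eq:mass},
\[
 \|u_{k+1}-u_k\|\le\big\|A^k_{\theta^{-k}\omega}(A_{\theta^{-k-1}\omega}m)\wedge A^k_{\theta^{-k}\omega}m\big\| .
\]
By Lemma \ref{lem:area}, the right hand side has expectation at most $C\gamma^k$. So the limit $h$ exists and $\E\|h\|<\infty$. Letting $k\to\infty$ in $A_\omega u_k(\omega)=\ell(A_\omega u_k(\omega))\,u_{k+1}(\theta\omega)$ gives the eigenvalue equation. Since $1\le\lambda_\omega\le\|A_\omega\|\|h_\omega\|$, its logarithm is integrable. This proves (i). By \eqref{eq:cond}, we also have $h_\omega\in E_\omega$ and $\E\|h_\omega\|_\omega<\infty$.

For (ii), put $R_\omega v=v-\ell(v)h_\omega$ and
\[
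 D_n(\omega)=\sup\big\{\|R_{\theta^n\omega}A^n_\omega u\|_{\theta^n\omega}:u\in E_\omega,\ \|u\|_\omega\le1\big\},\qquad
 v_{j,n}=R_{\theta^n\omega}A^{n-j}_{\theta^j\omega}e .
\]
By \eqref{eq:first},
\[
 R_{\theta^n\omega}A^n_\omega u=R_{\theta^n\omega}B^n_\omega u+\sum_{j<n}\ell(B^j_\omega u)\,v_{j,n}.
\]
The choice of norm gives $|\ell(B^j_\omega u)|\le Cr^j\|u\|_\omega$ for all $u\in E_\omega$ at once. Hence
\begin{equation}\label{eq:Dn}
 D_n\le Cr^n\big(1+\|h_{\theta^n\omega}\|_{\theta^n\omega}\big)+C\sum_{j<n}r^j\|v_{j,n}\|_{\theta^n\omega}.
\end{equation}
By \eqref{eq:wedge}, (i) and $\lambda\ge1$,
\[
 \|v_{j,n}\|\le\big\|A^{n-j}_{\theta^j\omega}e\wedge h_{\theta^n\omega}\big\|\le\big\|A^{n-j}_{\theta^j\omega}e\wedge A^{n-j}_{\theta^j\omega}h_{\theta^j\omega}\big\| .
\]
Here $h_{\theta^j\omega}$ is known at time $j$, and $v_{j,n}$ is known at time $n$. So Lemma \ref{lem:area} and \eqref{eq:cond} give $\E\|v_{j,n}\|_{\theta^n\omega}\le C\gamma^{n-j}$. Inserting this in \eqref{eq:Dn}, we see that $\E D_n$ decays exponentially. By the Borel--Cantelli lemma, $D_n$ almost surely decays at a deterministic exponential rate, while $\|A_{\theta^n\omega}\|$ and $\|h_{\theta^n\omega}\|_{\theta^n\omega}$ are $O(n)$.

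Let $z_n=\ell(A^n_\omega u)$. Then
\begin{equation}\label{eq:zn}
 |z_{n+1}-\lambda_{\theta^n\omega}z_n|=|\ell(A_{\theta^n\omega}R_{\theta^n\omega}A^n_\omega u)|\le C\|A_{\theta^n\omega}\|\,D_n\,\|u\|_\omega .
\end{equation}
As $\lambda\ge1$, the limit $\nu_\omega(u)=\lim z_n/\lambda^{(n)}_\omega$ exists and is bounded on the unit ball of $E_\omega$. Also,
\begin{equation}\label{eq:zn2}
 |z_n-\lambda^{(n)}_\omega\nu_\omega(u)|\le\sum_{k\ge n}|z_{k+1}-\lambda_{\theta^k\omega}z_k|\le C(\omega)e^{-c'n}\|u\|_\omega
\end{equation}
for some $c'>0$. Since $A^n_\omega u=z_nh_{\theta^n\omega}+R_{\theta^n\omega}A^n_\omega u$, we obtain \eqref{eq:gap}.

If $u$ is a probability measure, then $z_n\ge1$ by \eqref{eq:mass}. So \eqref{eq:zn2} forces $\nu_\omega(u)>0$, which proves (iii).
\end{proof}

The measure $h_\omega$ is built from the past and the functional $\nu_\omega$ from the future. The fibre is the space on which they can be paired, and their product is a Gibbs state.

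\begin{corollary}\label{cor:gibbs}
Assume \eqref{G}. Almost surely, the probability measures $w^{(n)}_\omega h_\omega/\lambda^{(n)}_\omega$ converge weakly to a limit $\pi_\omega$, and $(f_\omega)_*\pi_\omega=\pi_{\theta\omega}$. There is $c>0$ such that, for any two Lipschitz functions $g_1,g_2$, almost surely
\[
 \int g_1\,(g_2\circ f^n_\omega)\,d\pi_\omega=\int g_1\,d\pi_\omega\int g_2\,d\pi_{\theta^n\omega}+O(e^{-cn}).
\]
\end{corollary}

\begin{proof}
For Lipschitz $g$, the vector $gh_\omega$ is known at time $0$. So the integrals of $g$ converge almost surely to $\nu_\omega(gh_\omega)$. A countable dense set of such $g$ gives weak convergence, and invariance follows from Theorem \ref{thm:RPF}(i).

Write $A^n_\omega(g_1h_\omega)=z_nh_{\theta^n\omega}+v_n$ with $\ell(v_n)=0$. The correlation integral equals
\[
 \frac{\nu_{\theta^n\omega}\big(g_2A^n_\omega(g_1h_\omega)\big)}{\lambda^{(n)}_\omega}
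 =\frac{z_n}{\lambda^{(n)}_\omega}\int g_2\,d\pi_{\theta^n\omega}+\frac{\nu_{\theta^n\omega}(g_2v_n)}{\lambda^{(n)}_\omega}.
\]
By \eqref{eq:zn2}, $z_n/\lambda^{(n)}_\omega$ tends to $\int g_1\,d\pi_\omega$ exponentially fast. The vector $g_2v_n$ is known at time $n$ and $\|v_n\|\le CD_n\|g_1h_\omega\|_\omega$. So $\|g_2v_n\|_{\theta^n\omega}$ decays exponentially by Proposition \ref{prop:field}(ii). Finally, \eqref{eq:zn} and the Cauchy--Schwarz inequality give $\E\|\nu_\omega\|^{1/2}<\infty$, whence $\|\nu_{\theta^n\omega}\|=O(n^2)$ almost surely.
\end{proof}

For $w=1$, both $h_\omega$ and $\pi_\omega$ equal the \emph{sample measure}
\[
 \varrho_\omega=\lim_{k\to\infty}(f^k_{\theta^{-k}\omega})_*m ,
\]
which is the quenched stationary state of the system.

\section{Large deviations and the fluctuation theorem}\label{sec:LDP}

We come to the main results. Let $\phi$ be a random Lipschitz function such that $\|\phi\|_{\Lip}$ has moments of all orders and $\E e^{c\|\phi\|_\infty}<\infty$ for some $c>0$. For $\beta\in\R$, put
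\[
 w_{\beta,\omega}=\exp\big(\beta\phi_\omega+|\beta|\,\|\phi_\omega\|_\infty\big)\ge1,\qquad A_{\beta,\omega}=(f_\omega)_*w_{\beta,\omega}.
\]
Let $J\ni0$ be a bounded open interval on which the $A_\beta$ satisfy \eqref{G} with common constants. \emph{Such an interval exists whenever $f$ satisfies \eqref{M}.} Indeed,
\[
 \|w_\beta-1\|_{\Lip}\le C|\beta|\,\|\phi\|_{\Lip}\,e^{2|\beta|\|\phi\|_\infty},
\]
so H\"older's inequality allows us to apply Lemma \ref{lem:stable}(i) for small $|\beta|$.

Let $E_{\beta,\omega}$ be the fibres of $A_\beta$, and let $\mathcal P_\omega$ be the set of probability measures in $\bigcap_{\beta\in J\cap\Q}E_{\beta,\omega}$. By Proposition \ref{prop:field}, $\mathcal P_\omega$ almost surely contains all smooth probability densities. It also contains, almost surely, any given probability measure in $X$ which is known at time $0$, such as $\varrho_\omega$.

\begin{theorem}\label{thm:LDP}
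There is a deterministic convex function $\Lambda\in C^\infty(J)$ such that the following hold for almost every $\omega$ and every $u\in\mathcal P_\omega$.
\begin{itemize}
\item[(i)] For all $\beta\in J$,
\[
 \lim_{n\to\infty}\frac1n\log\int e^{\beta S_n(\omega,x)}\,du(x)=\Lambda(\beta).
\]
\item[(ii)] Put $I(y)=\sup_{\beta\in J}(\beta y-\Lambda(\beta))$. For every interval $[p,q]\subset\Lambda'(J)$ with $p<q$,
\[
 \lim_{n\to\infty}\frac1n\log u\Big\{x:\frac{S_n(\omega,x)}n\in[p,q]\Big\}=-\min_{[p,q]}I .
\]
\end{itemize}
Furthermore,
\begin{equation}\label{eq:derivs}
 \Lambda'(0)=\E\int\phi_\omega\,d\varrho_\omega,\qquad \Lambda''(0)=\lim_{n\to\infty}\frac1n\E\operatorname{Var}_m\big(S_n(\omega,\cdot)\big).
\end{equation}
In particular, $\Lambda'(J)$ is a neighbourhood of the mean whenever this variance is positive.
\end{theorem}

\begin{proof}
Let $h_\beta$, $\lambda_\beta$ and $u_{\beta,k}$ be the objects of Theorem \ref{thm:RPF} for $A_\beta$, and define
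\[
 \Lambda(\beta)=\E\log\lambda_\beta-|\beta|\,\E\|\phi\|_\infty .
\]
Theorem \ref{thm:RPF}(iii) and Birkhoff's theorem give (i) for all rational $\beta\in J$, simultaneously for all $u\in\mathcal P_\omega$.

We next show that $\Lambda$ is smooth. Put $Z_k(\beta)=\int e^{\beta S_k}dm$. By stationarity,
\[
 \Lambda_k(\beta):=\E\log Z_{k+1}(\beta)-\E\log Z_k(\beta)=\E\log\int e^{\beta\phi_\omega}\,du_{\beta,k}(\omega).
\]
The integrals of $w_\beta$ against $u_{\beta,k}$ and $h_\beta$ are at least $1$, and the logarithm is $1$-Lipschitz on $[1,\infty)$. By independence and Theorem \ref{thm:RPF}(i),
\begin{equation}\label{eq:rate}
 |\Lambda_k(\beta)-\Lambda(\beta)|\le\E\|A_\beta\|\cdot\E\|u_{\beta,k}-h_\beta\|\le C\gamma^k,\qquad\beta\in J .
\end{equation}
Let $T_k=\sum_{i<k}\|\phi_{\theta^i\omega}\|_\infty$. For real $\beta$ and complex $z$ with $3T_k|z|\le1$, we have $|Z_k(\beta+z)/Z_k(\beta)-1|\le e^{1/3}-1<1/2$. Cauchy's estimate gives $|\partial_\beta^j\log Z_k|\le j!\,(3T_k)^j$ for $j\ge1$. So $\Lambda_k$ is smooth, and its $j$-th derivative is bounded by $C_j(k+1)^j$. Apply the interpolation inequality on $J$,
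\[
 \|g^{(j)}\|_\infty\le C_j\big(\|g\|_\infty+\|g\|_\infty^{1/2}\|g^{(2j)}\|_\infty^{1/2}\big),
\]
to $g=\Lambda_{k+1}-\Lambda_k$. By \eqref{eq:rate}, the result is $O(k^j\gamma^{k/2})$, which is summable in $k$. Thus $\Lambda_k\to\Lambda$ in $C^j(J)$ for every $j$. Taking Ces\`aro means,
\begin{equation}\label{eq:cesaro}
 \frac1n\E\log Z_n\longrightarrow\Lambda\qquad\text{in }C^j(J).
\end{equation}
This proves convexity and the second formula in \eqref{eq:derivs}. The first follows from $\Lambda_k'(0)=\E\int\phi_\omega\,du_{0,k}$. Since the functions in (i) are convex, their convergence extends from $J\cap\Q$ to $J$.

Part (ii) is the usual tilting argument. Note that $I$ is convex and nonnegative, that $I(\Lambda'(\beta))=\beta\Lambda'(\beta)-\Lambda(\beta)$, and that $I(\Lambda'(0))=0$. The upper bound is trivial if $\Lambda'(0)\in[p,q]$. Otherwise $I$ is minimal at the endpoint $\Lambda'(\beta)$ nearest to $\Lambda'(0)$, and the exponential Chebyshev inequality with this $\beta$ gives the bound.

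For the lower bound, let $y=\Lambda'(\beta)\in(p,q)$ and let $\delta>0$ be small. Apply Chebyshev's inequality to the normalized measures $e^{\beta S_n}u$, using (i) at $\beta\pm t$ for small $t$. As $\Lambda$ is differentiable, these measures give mass tending to $1$ to the set $\{|S_n/n-y|\le\delta\}$. For large $n$, therefore,
\[
 u\{|S_n/n-y|\le\delta\}\ge\tfrac12\,e^{-n(\beta y+|\beta|\delta)}\int e^{\beta S_n}\,du .
\]
Let $n\to\infty$ and then $\delta\to0$. The lower limit in (ii) is at least $-I(y)$, and $\inf_{(p,q)}I=\min_{[p,q]}I$ by convexity.
\end{proof}

We now specialize to phase space contraction. A random diffeomorphism $\tilde f$ is \emph{reversible} if $\Theta\tilde f_\omega^{-1}\Theta^{-1}$ has the law of $\tilde f_\omega$ for some fixed volume preserving diffeomorphism $\Theta$. The entropy production per step is
\[
 \sigma_n(\omega,x)=-\frac1n\log|\det D_x\tilde f^n_\omega| .
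\]

\begin{theorem}\label{thm:GC}
Let $f$ be volume preserving, satisfy \eqref{M} and take values in a compact subset of $\Diff^2(M)$. There is $\varepsilon_0>0$ with the following property. Let $\tilde f$ be reversible, with $\operatorname{dist}_{C^2}(\tilde f,f)\le\varepsilon_0$ almost surely. Then Theorem \ref{thm:LDP} applies to $\tilde f$ and $\phi=\log|\det D\tilde f|$ with $J=(-1,2)$. The mean entropy production $\sigma_+=-\Lambda'(0)$ is nonnegative. For almost every $\omega$, every $u\in\mathcal P_\omega$ and $-\sigma_+\le p<q\le\sigma_+$,
\[
 \lim_{n\to\infty}\frac1n\log u\{x:\sigma_n(\omega,x)\in[p,q]\}=-\min_{[p,q]}\zeta ,
\]
where $\zeta(\sigma)=I(-\sigma)$ satisfies the Gallavotti--Cohen relation
\[
 \zeta(-\sigma)=\zeta(\sigma)+\sigma .
\]
In particular, this holds for the volume $m$ and for the sample measure of $\tilde f$.
\end{theorem}

\begin{proof}
Since $\log|\det Df|=0$, the norm $\|\phi\|_{\Lip}$ is uniformly small if $\varepsilon_0$ is small. So Lemma \ref{lem:stable}(ii) gives \eqref{G}, with common constants, for all $\beta\in(-1,2)$. For every diffeomorphism $g$, a change of variables shows that
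\[
 \int|\det Dg|^\beta\,dm=\int|\det Dg^{-1}|^{1-\beta}\,dm,
\]
and neither side changes when $g$ is conjugated by $\Theta$. By independence and reversibility, $\Theta(\tilde f^n_\omega)^{-1}\Theta^{-1}$ has the law of $\tilde f^n_\omega$. Hence $Z_n(\beta)$ and $Z_n(1-\beta)$ have the same law, and \eqref{eq:cesaro} gives $\Lambda(\beta)=\Lambda(1-\beta)$. By convexity, $\sigma_+\ge0$ and $\Lambda'([0,1])=[-\sigma_+,\sigma_+]$. Substituting $1-\beta$ for $\beta$ in the definition of $I$ gives $I(y)=y+I(-y)$. The claim follows from Theorem \ref{thm:LDP}(ii).
\end{proof}

\begin{remark}
\begin{enumerate}
\item By Proposition \ref{prop:criterion}, Theorem \ref{thm:LDP} applies to every smooth volume preserving system which is coexpanding on average and weakly mixing. If its law has compact support, Lemma \ref{lem:stable}(ii) extends the theorem to all $C^1$-small perturbations, dissipative or not.
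\item The uniformly hyperbolic theory \cite{DFGV20} perturbs the leading eigenvalue analytically. Here the constants in \eqref{eq:gap} are random and we have no uniform bound on them. Positivity and interpolation take the place of analytic perturbation, and we do not claim that $\Lambda$ is analytic.
\item We prove nothing about values outside $\Lambda'(J)$, and Theorem \ref{thm:GC} is restricted to weak dissipation. Independence of the maps is used throughout.
\end{enumerate}
\end{remark}

\section{An example}\label{sec:example}

We finish with a system for which all hypotheses can be checked by hand. Let $M=\R^2/\Z^2$, and let $f$ be uniformly distributed on the four automorphisms
\[
 \begin{pmatrix}1&\pm4\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\\pm4&1\end{pmatrix}.
\]
Let $V$ be a smooth vector field with flow $g_t$ and $\operatorname{div}V\not\equiv0$. With uniformly distributed signs $\alpha,\alpha'$, independent of each other and of $f$, put
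\[
 \tilde f=g_{\varepsilon\alpha}\circ f\circ g_{\varepsilon\alpha'} .
\]
The law of $\tilde f$ has finite support and is invariant under inversion. So $\tilde f^n_\omega$ is the identity with positive probability for every even $n$. The system is not uniformly hyperbolic, and by Theorem \ref{thm:nogo} no Banach space carries a spectral gap for it.

\begin{theorem}
For all sufficiently small $\varepsilon>0$, Theorem \ref{thm:GC} applies to $\tilde f$, and
\[
 \sigma_+=\varepsilon^2\Big(\int(\operatorname{div}V)^2\,dm+o(1)\Big)>0\qquad(\varepsilon\to0).
\]
\end{theorem}

\begin{proof}
We first check \eqref{M} for $f$. On $X_0$ we use the equivalent norm whose square is $\sum_{k\ne0}|\hat u_k|^2|k|_\infty^{-2s}$. The operator $f_*$ moves the frequency $k$ to $f^{-T}k$, and $f^{-T}$ has the law of $f$. Suppose that $|k_1|\ge|k_2|$; the other case is symmetric. The two vectors $(k_1,k_2\pm4k_1)$ have norm at least $3|k|_\infty$. One of the vectors $(k_1\pm4k_2,k_2)$ has norm at least $|k|_\infty$, and the other has norm at least $|k|_\infty/5$. Hence
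\[
 \E|f^{-T}k|_\infty^{-2s}\le\tfrac14\big(2\cdot3^{-2s}+1+5^{2s}\big)\,|k|_\infty^{-2s}.
\]
The prefactor equals $1$ at $s=0$, where its derivative is $\frac12\log(5/9)<0$. So \eqref{M} holds for small $s$. As $\tilde f$ is reversible with $\Theta=\mathrm{Id}$, Theorem \ref{thm:GC} applies for small $\varepsilon$.

Put $\psi=V\cdot\nabla\operatorname{div}V$. Uniformly on $M$,
\[
 \log\det Dg_t=t\operatorname{div}V+\tfrac12t^2\psi+O(t^3).
\]
By the chain rule, $\log\det D\tilde f$ is a sum of two such terms, and averaging over the signs removes their linear parts:
\[
 \E\log\det D_x\tilde f=\tfrac12\varepsilon^2\big(\psi(x)+\E\,\psi(fx)\big)+O(\varepsilon^3).
\]
The sample measure $\varrho_\omega$ of $\tilde f$ is independent of $\omega_0$. So by \eqref{eq:derivs}, $-\sigma_+$ is the integral of this function against $\E\varrho_\omega$.

Theorem \ref{thm:RPF}(i) gives $\E\|\varrho_\omega-(\tilde f^k_{\theta^{-k}\omega})_*m\|\le C\gamma^k$, uniformly for small $\varepsilon$. For fixed $k$, the density of $(\tilde f^k)_*m$ tends to $1$ uniformly as $\varepsilon\to0$. Hence $\E\varrho_\omega\to m$ in $X$. It remains to note that $f$ preserves $m$ and that $\int\psi\,dm=-\int(\operatorname{div}V)^2\,dm$.
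\end{proof}

\end{document}
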